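\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Pic{{\rm Pic}}
\def\Alb{{\rm Alb}}
\def\Ann{{\rm Ann}}

\title[Lefschetz inequalities]%
{Lefschetz inequalities \\
for smooth complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14C30, 14C20, 14F45, 32J27}

\begin{document}

\begin{abstract}
We study which consequences of the hard Lefschetz theorem survive on
smooth complete complex varieties that are not projective. We show that
every smooth complete threefold carries a divisor class satisfying hard
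Lefschetz, and that the Hodge numbers of every smooth complete fourfold
satisfy the Lefschetz inequalities. In any dimension at least four, we
prove $b_{4} \ge b_{2}-1$ for all compact complex manifolds
bimeromorphic to a K\"ahler manifold. The proofs combine a count of
positive eigenvalues on exceptional divisors with the use of several
divisors, each having affine complement, in place of one ample divisor.
\end{abstract}

\maketitle

\section*{Introduction}

The hard Lefschetz theorem is the basic restriction on the topology of a
smooth projective variety. In dimension $n$, it implies the {\it
Lefschetz inequalities}
$$ h^{p,q} \le h^{p+1,q+1} \quad (p+q \le n-2), \qquad
   b_{k} \le b_{k+2} \quad (k \le n-2). $$
By a result of Schreieder~\cite{Sc}, they account for all universal
linear inequalities among the Betti numbers of such varieties. A smooth
complete variety still has a Hodge decomposition, but from dimension
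three on it need not have an ample class. It may even have no non-zero
nef class at all~\cite{FP}. This raises two problems. Does some other
class satisfy hard Lefschetz? Do at least the Lefschetz inequalities
remain true?

The closest earlier results concern two special situations. For a smooth
complete toric variety, the even Betti numbers form the $h$-vector of a
simplicial sphere. Here $b_{2} \le b_{4}$ is Barnette's lower bound
theorem~\cite{Ba}, and the other inequalities follow from the
$g$-theorem for spheres of Adiprasito~\cite{Ad} and
Papadakis--Petrotou~\cite{PP}. These proofs are tied to simplicial
complexes; for the related local question, see~\cite{LS}. On the negative
side, Oguiso~\cite{Og} constructed a Moishezon threefold with $b_{2}=1$
whose cubic intersection form is zero. So hard Lefschetz can fail for all
classes on a smooth complete algebraic space of dimension three.

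For general smooth complete varieties, the first problem begins in
dimension three and the second one in dimension four. As far as we know,
both cases have been open. We settle them (see Theorems~\ref{threefolds}
and~\ref{fourfolds}):

\begin{introthm}
Let $X$ be a smooth complete complex variety.
\begin{enumerate}
\item If $\dim(X)=3$, then there is a divisor class $\ell$ on $X$ such
  that $\ell^{k} \colon H^{3-k}(X,\QQ) \to H^{3+k}(X,\QQ)$ is bijective
  for all $k \ge 0$.
\item If $\dim(X)=4$, then $X$ satisfies all Lefschetz inequalities. In
  particular, $h^{1,1} \le h^{2,2}$ and $b_{2} \le b_{4}$.
\end{enumerate}
\end{introthm}

In higher dimensions, we obtain the analogue of Barnette's inequality up
to an error of one. This needs no algebraicity. Recall that a compact
complex manifold belongs to {\it Fujiki's class $\mathcal{C}$} if it is
bimeromorphic to a compact K\"ahler manifold. The class contains all
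smooth complete varieties and all Moishezon manifolds. Our second result
reads as follows (see Corollary~\ref{lowerbound}):

\begin{introthm}
Let $X$ be a manifold of class $\mathcal{C}$ and of dimension $n \ge 4$.
Then
$$ h^{2,2}(X) \ge h^{1,1}(X)-1, \qquad b_{4}(X) \ge b_{2}(X)-1. $$
If equality holds in one of these, then there is a real $(1,1)$-class
$x \ne 0$ such that $xyz=0$ for all $(1,1)$-classes $y$ and $z$.
\end{introthm}

Thus the error term is caused by classes that are annihilated by
divisors. Such classes exist on Oguiso's threefold. On a variety, however,
there are finitely many divisors with affine complements and no common
point, and this imposes restrictions (see Theorems~\ref{degreetwo}
and~\ref{generation}):

\begin{introthm}
Let $X$ be a smooth complete complex variety of dimension $n$ and Picard
number $\rho$. Suppose that $x \in H^{k}(X,\RR)$ has product zero with
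every divisor class. Then $x=0$ in each of the following cases:
\begin{enumerate}
\item $k=2$ and $n \ge 3$,
\item $k \le n-\rho$.
\end{enumerate}
\end{introthm}

The first case is the main step towards Theorem~1. The second one yields
$b_{2} \le b_{4}$ whenever $\rho \le n-4$, and further Lefschetz
inequalities when the dimension is large (see Corollaries~\ref{smallrho}
and~\ref{stable}). We do not obtain all Lefschetz inequalities for
$n \ge 5$. In particular, we do not know whether $b_{4}=b_{2}-1$ ever
occurs. For a variety, this would require $5 \le n \le \rho+3$.

Section~\ref{models} collects the forms of the Hodge index theorem that we
need. In Section~\ref{bound}, we prove Theorem~2. Section~\ref{squarezero}
analyzes divisor classes of square zero and gives the first case of
Theorem~3, from which Theorem~1 is deduced in Section~\ref{lowdim}. The
second case and its consequences are the subject of Section~\ref{torus}.

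\section{K\"ahler models and hyperbolic forms}\label{models}

In this section, we fix the notation and compare a manifold of class
$\mathcal{C}$ with a K\"ahler manifold lying over it.

A variety is an integral separated scheme of finite type over $\CC$, and
manifolds are connected. Unless stated otherwise, cohomology has real
coefficients. For subspaces $A$ and $B$ of a cohomology ring, $AB$ denotes
the span of all products $ab$. If $X$ is a smooth complete variety, then
$N^{1}(X) \subset H^{2}(X)$ is the span of the divisor classes, and the
Picard number $\rho$ is its dimension.

Every manifold $X$ of class $\mathcal{C}$ has a {\it K\"ahler model}, that
is, a modification $\pi \colon Y \to X$ with $Y$ a compact K\"ahler
manifold. If $X$ is a smooth complete variety, then one can take $Y$
projective and $\pi$ a composition of blow-ups with smooth
centres~\cite{Mo}. Since $\pi_{*}\pi^{*}$ is the identity, we regard
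$H^{*}(X)$ as a subring of $H^{*}(Y)$. It inherits the Hodge
decomposition~\cite{DGMS}. For a variety $X$, we have
$\pi_{*}N^{1}(Y)=N^{1}(X)$, and hence every rational $(1,1)$-class on $X$
lies in $N^{1}(X)$.

The first two lemmas are standard.

\begin{lemma}\label{negativity}
Let $\pi \colon Y \to X$ be a K\"ahler model, let $\omega$ be a K\"ahler
class on $Y$, and set $\ell := \pi_{*}\omega$. Then there are prime
divisors $E_{j} \subset Y$ and real numbers $e_{j} \ge 0$ such that
$$ \pi^{*}\ell \; = \; \omega + \sum e_{j}[E_{j}]. $$
\end{lemma}

\proof Represent $\omega$ by a K\"ahler form. Its direct image is a closed
positive $(1,1)$-current on $X$. Pulling back local potentials, we obtain
a closed positive current $T$ on $Y$ of class $\pi^{*}\ell$, which equals
$\omega$ off the exceptional set. Thus $T-\omega$ is closed, positive and
supported on the exceptional set. By the support
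theorem~\cite[Chapter~III, \S2]{Dm}, it is an effective real divisor. \qed

\begin{lemma}\label{holforms}
In the situation of~\ref{negativity}, let $n := \dim(X)$. Then
multiplication by $\ell$ is injective on $H^{p,0}(X)$ for $p \le n-1$. In
particular, $h^{p,0}(X) \le h^{p+1,1}(X)$ for these $p$.
\end{lemma}

\proof For a holomorphic $p$-form $\alpha \ne 0$, the number
$i^{p^{2}}\int_{Y} \alpha \overline{\alpha}\, \ell\, \omega^{n-p-1}$
equals
$$ i^{p^{2}}\int_{Y} \alpha \overline{\alpha}\, \omega^{n-p}
\; + \; \sum e_{j}\, i^{p^{2}} \int_{E_{j}}
\alpha \overline{\alpha}\, \omega^{n-p-1}. $$
The first term is positive and the others are non-negative. \qed

\medskip

This argument breaks down for $(1,1)$-classes, because the terms no longer
have a common sign. However, each of them has only one positive direction.

\begin{definition}
We call a symmetric bilinear form on a finite-dimensional real vector
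space {\it hyperbolic} if it has exactly one positive eigenvalue. It is
allowed to have a non-zero radical.
\end{definition}

\begin{remark}\label{hodgeindex}
The Hodge index theorem provides the following examples.
\begin{enumerate}
\item Let $\omega$ be a K\"ahler class on a compact manifold $Y$, and let
  $Z \subset Y$ be an irreducible analytic subset of dimension $d \ge 2$.
  Then
  $$ q_{Z}(y,z) \; := \; \int_{Z} y\,z\,\omega^{d-2} $$
  is a hyperbolic form on $H^{1,1}(Y,\RR)$ with
  $q_{Z}(\omega,\omega)>0$. Indeed, on a resolution of $Z$, the class
  $\omega$ is a limit of K\"ahler classes. The form $q_{Y}$ is
  non-degenerate.
\item Let $Y$ be smooth and projective of dimension $n \ge 2$, and let
  $\sigma$ be a product of $n-2$ nef and big classes. Then
  $(y,z) \mapsto \int_{Y} yz\sigma$ is a hyperbolic form on $N^{1}(Y)$,
  and it is positive on any pair of nef and big classes.
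\end{enumerate}
\end{remark}

\begin{lemma}\label{hyperbolic}
Let $q$ be a hyperbolic form with radical $R$.
\begin{enumerate}
\item If $q(u,u)>0$ and $q(u,y)=0$, then $q(y,y) \le 0$, with equality
  only for $y \in R$.
\item If $x \notin R$, $q(x,x)=0$ and $q(x,y)=0$, then $q(y,y) \le 0$,
  with equality only for $y \in \RR x + R$.
\item Suppose that $q(x,x)=0$, $q(u,u)>0$ and $q(x,u)>0$. Then every $z$
  satisfies
  $$ -q(z,z)\, q(x,u) \; \ge \; -2\, q(x,z)\, q(z,u). $$
\end{enumerate}
\end{lemma}

\proof The first two statements are the usual properties of a Lorentzian
form, applied to the quotient by $R$. For the third one, set
$t := q(x,z)/q(x,u)$. Then $z-tu$ is orthogonal to $x$, and~(2) gives
$$ 0 \; \ge \; q(z-tu,z-tu) \; \ge \; q(z,z)-2t\,q(z,u). $$
Now multiply by $q(x,u)$. \qed

\section{A lower bound for the fourth Betti number}\label{bound}

Throughout this section, $X$ is a manifold of class $\mathcal{C}$ and of
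dimension $n \ge 3$, and we write $H := H^{1,1}(X,\RR)$. Instead of looking
for one class that multiplies $H$ injectively, we estimate the dimension
of $AH$ for all subspaces $A \subset H$.

\begin{definition}
The {\it defect} of a subspace $A \subset H$ is the integer
$\delta(A) := \dim(A)-\dim(AH)$.
\end{definition}

The first step is linear algebra. As in the proof of Hall's marriage
theorem, we pass to an extremal subspace.

\begin{lemma}\label{isotropic}
Among the subspaces of $H$ with the largest possible defect, let $A$ be
one of minimal dimension. Then $AAH=0$.
\end{lemma}

\proof Let $\lambda$ be a linear form on $H^{6}(X)$. Consider the pairing
$(a,b) \mapsto \lambda(ab)$ between $A$ and $AH$, and denote its kernels
by $A_{0} \subset A$ and $B_{0} \subset AH$. These have the same
codimension, so that $\dim(A_{0})-\dim(B_{0}) = \delta(A)$.

For $a_{0} \in A_{0}$, $h \in H$ and $a \in A$, we have
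$\lambda(a(a_{0}h)) = \lambda(a_{0}(ah)) = 0$. Therefore
$A_{0}H \subset B_{0}$, and $\delta(A_{0}) \ge \delta(A)$. The choice of
$A$ forces $A_{0}=A$. Thus every $\lambda$ vanishes on $AAH$. \qed

\medskip

The geometry enters in the second step. On a space $A$ as above, the
exceptional divisors have to cancel the negative directions of $q_{Y}$.
Each of them cancels at most one, and Carath\'eodory's theorem bounds the
number of divisors that are needed.

\begin{lemma}\label{count}
If a subspace $A \subset H$ satisfies $AAH=0$, then
$\dim(AA) \ge \dim(A)-1$.
\end{lemma}

\proof Choose $Y$, $\omega$, $\ell$ and the $E_{j}$ as in
Lemma~\ref{negativity}. For $a,a' \in A$, we have $aa'\ell=0$. Multiplying
by $\omega^{n-3}$ and integrating over $Y$, we obtain
$$ -q_{Y} \; = \; \sum e_{j}\, q_{E_{j}} \qquad \text{on } A. $$
Each of these forms is the composition of the multiplication
$A \times A \to AA$ with a linear form. So they all lie in a vector space
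of dimension $s := \dim(AA)$. By Carath\'eodory's theorem for convex
cones, there are a set $J$ of at most $s$ indices and numbers
$c_{j} \ge 0$ with
$$ q_{Y} + \sum_{j \in J} c_{j}\, q_{E_{j}} \; = \; 0
\qquad \text{on } A. $$

Suppose that $a \in A$ satisfies the linear equations $q_{Y}(a,\omega)=0$
and $q_{E_{j}}(a,\omega)=0$ for $j \in J$. By Lemma~\ref{hyperbolic}~(1),
all terms of the last sum are non-positive at $(a,a)$. Hence
$q_{Y}(a,a)=0$. Since $q_{Y}$ is non-degenerate, the same lemma gives
$a=0$. Thus at most $s+1$ linear equations cut out zero in $A$. \qed

\begin{theorem}\label{hall}
Every subspace $A \subset H$ satisfies $\dim(AH) \ge \dim(A)-1$. If
equality holds for some $A$, then there is a class $0 \ne x \in H$ with
$xHH=0$.
\end{theorem}

\proof Suppose that the largest defect $\delta$ is positive, and choose
$A$ as in Lemma~\ref{isotropic}. Then $A \ne 0$, and the two lemmas give
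$$ \dim(A)-1 \; \le \; \dim(AA) \; \le \; \dim(AH)
\; = \; \dim(A)-\delta. $$
It follows that $\delta=1$ and $AH=AA$. Consequently $AHH=AAH=0$. \qed

\begin{corollary}\label{lowerbound}
Let $n \ge 4$. Then $h^{2,2}(X) \ge h^{1,1}(X)-1$ and
$$ b_{4}(X)-b_{2}(X) \; \ge \; h^{2,2}(X)-h^{1,1}(X). $$
If $h^{2,2}(X)<h^{1,1}(X)$, then there is a class $0 \ne x \in H$ with
$xHH=0$.
\end{corollary}

\proof The first and the last assertion are Theorem~\ref{hall} for $A=H$.
The second one follows from the Hodge decomposition and the inequality
$h^{2,0} \le h^{3,1}$ of Lemma~\ref{holforms}. \qed

\begin{example}\label{oguiso}
There is a smooth complete intersection of type $(2,4)$ in $\PP^{5}$
containing a conic with normal bundle $\mathcal{O}(-1)^{\oplus 2}$. The
flop of this conic is a Moishezon threefold $S$, and $H^{2}(S)$ is spanned
by a big class $x$ with $x^{3}=8-2^{3}=0$; see~\cite{Og} and
also~\cite{JM}. By Poincar\'e duality, $x^{2}=0$. So $H$ has defect one
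for $S$ and for $S \times \PP^{1}$, and the bound of Theorem~\ref{hall} is
attained.
\end{example}

\section{Divisor classes of square zero}\label{squarezero}

The aim of this section is to show that the degeneracy of Oguiso's
threefold cannot occur on a variety. We first work on a smooth projective
variety $Y$. For $x \in N^{1}(Y)$, set
$$ \Ann(x) \; := \; \{ y \in N^{1}(Y); \; xy=0 \text{ in } H^{4}(Y) \}. $$

We need the following theorem of Boucksom, Demailly, P\u{a}un and
Peternell~\cite[Theorem~2.2]{BDPP}. Let $n=\dim(Y)$. A class
$y \in N^{1}(Y)$ is pseudoeffective if
$\mu^{*}y \cdot A_{1} \cdots A_{n-1} \ge 0$ for every birational morphism
$\mu \colon Y' \to Y$ from a smooth projective variety and all ample
classes $A_{i}$ on $Y'$. We omit pullback signs where no confusion can
arise.

\begin{lemma}\label{big}
Let $n \ge 2$, and let $0 \ne x \in N^{1}(Y)$ satisfy $x^{2}=0$. If
$\Ann(x)$ contains a big class, then $x$ or $-x$ is big.
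\end{lemma}

\proof Write the given big class as $2\omega+E$ with $\omega$ ample and
$E$ effective, and set $z := \omega+E$. Then $xz=-x\omega$. Choose $C>0$
such that both classes $C\omega \pm z$ are ample. By
Lemma~\ref{hyperbolic}~(1), we have $x\omega^{n-1} \ne 0$. Changing the
sign of $x$, we may assume that this number is positive.

Given $\mu$ and $A_{1}, \ldots, A_{n-1}$ as above, set
$\gamma_{k} := A_{1} \cdots A_{k}\, \omega^{n-1-k}$. We claim that
$$ x\gamma_{k} \; \ge \; c_{k}\, \omega\gamma_{k},
\qquad \text{where} \quad
c_{k} := \Bigl(\frac{2}{C^{2}}\Bigr)^{k}\,
\frac{x\omega^{n-1}}{\omega^{n}}, \qquad 0 \le k \le n-1. $$
For $k=0$, there is nothing to show. For the step from $k-1$ to $k$,
consider the hyperbolic form
$$ q(y,y') \; := \; y\,y'\,A_{1} \cdots A_{k-1}\, \omega^{n-1-k} $$
on $N^{1}(Y')$. The induction hypothesis says that
$$ -q(x,z) \; = \; q(x,\omega) \; \ge \; c_{k-1}\, q(\omega,\omega)
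\; > \; 0. $$
In particular, $x$ is not in the radical of $q$. Every class $u$ on the
segment from $\omega$ to $A_{k}$ has $q(u,u)>0$, and hence $q(x,u) \ne 0$
by Lemma~\ref{hyperbolic}~(1). It follows that $q(x,A_{k})>0$.

Since $E$ is effective, $q(z,A_{k}) \ge q(\omega,A_{k})>0$. Adding the
inequalities $q(C\omega \pm z, C\omega \pm z) \ge 0$ gives
$-q(z,z) \le C^{2}q(\omega,\omega)$. So Lemma~\ref{hyperbolic}~(3), with
$u=A_{k}$, yields
$$ C^{2}\, q(\omega,\omega)\, q(x,A_{k}) \; \ge \;
2c_{k-1}\, q(\omega,\omega)\, q(\omega,A_{k}). $$
This is the claim for $k$. The constant $c_{n-1}>0$ depends neither on
$\mu$ nor on the $A_{i}$. Thus $x-c_{n-1}\omega$ is pseudoeffective, and
$x$ is big. \qed

\medskip

We call a closed subset of $Y$ {\it $x$-trivial} if $x$ has degree zero on
every curve in it. If $G$ is an $x$-trivial prime divisor, then $x$ pulls
back to zero on a resolution of $G$, and therefore $[G] \in \Ann(x)$. From
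dimension three on, these divisors essentially exhaust the annihilator:

\begin{lemma}\label{annihilator}
Let $n \ge 3$, and let $x \in N^{1}(Y)$ be big with $x^{2}=0$. Then
$\Ann(x)$ is spanned by $x$ and the classes of finitely many $x$-trivial
prime divisors.
\end{lemma}

\proof Write $x=\omega+\sum n_{j}[N_{j}]$ with $\omega$ ample, prime
divisors $N_{j}$ and $n_{j}>0$. We use this $\omega$ to define the forms
of Remark~\ref{hodgeindex}~(1). Let $F_{1}, \ldots, F_{m}$ be those
$N_{j}$ for which $q_{N_{j}}(x,\omega)=0$.

We first check that each $F_{i}$ is $x$-trivial. Let $F'$ be a projective
resolution of $F_{i}$, of dimension $d=n-1 \ge 2$, and let $h$ be an ample
class on $F'$. Suppose that $x\,\omega^{d-1-k}h^{k}=0$ on $F'$ for some
$k \le d-2$; this holds for $k=0$. By Lemma~\ref{hyperbolic}~(1), the
class $x$ then lies in the radical of the form defined by
$\omega^{d-2-k}h^{k}$, and so $x\,\omega^{d-2-k}h^{k+1}=0$. By induction,
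$xh^{d-1}=0$. As $x^{2}=0$, the Hodge index theorem gives $x=0$ on $F'$.

By Lemma~\ref{hyperbolic}~(2), the form $q_{Y}$ induces a negative
definite form on $\Ann(x)/\RR x$. So it suffices to show that a class
$y \in \Ann(x)$ which is $q_{Y}$-orthogonal to all $[F_{i}]$ lies in
$\RR x$. For such a class, we have
$$ 0 \; = \; x\,y^{2}\,\omega^{n-3}
\; = \; q_{Y}(y,y) + \sum n_{j}\, q_{N_{j}}(y,y). $$
If $N_{j}$ is one of the $F_{i}$, then
$q_{N_{j}}(y,\omega)=q_{Y}(y,[N_{j}])=0$, and hence
$q_{N_{j}}(y,y) \le 0$ by Lemma~\ref{hyperbolic}~(1). Otherwise, $x$ is
not in the radical of $q_{N_{j}}$, and the same inequality follows from
Lemma~\ref{hyperbolic}~(2). We conclude that $q_{Y}(y,y) \ge 0$, which
means $y \in \RR x$. \qed

\begin{lemma}\label{rigid}
Let $n \ge 2$, let $x \in N^{1}(Y)$ be big with $x^{2}=0$, and let
$F \subset Y$ be a finite union of $x$-trivial prime divisors.
\begin{enumerate}
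\item Let $G_{1}, \ldots, G_{s}$ be effective $\QQ$-divisors having one and
  the same class in $\Ann(x)$. If the intersection of their supports is
  contained in $F$, then $G_{1}= \ldots =G_{s}$.
\item No $\QQ$-divisor supported on $F$ is big.
\end{enumerate}
\end{lemma}

\proof In (1), we may assume that the $G_{i}$ are integral. Choose a
birational morphism $\mu \colon Y' \to Y$, with $Y'$ smooth and
projective, under which the ideal $\sum \mathcal{O}_{Y}(-G_{i})$ becomes
the ideal of an effective divisor $G$. Then $G$ maps into $F$, so that
$x[G]=0$. The divisors $\mu^{*}G_{i}-G$ are effective and have no common
point. Hence their common class $M$ is nef, and it satisfies $xM=0$.

Lemma~\ref{hyperbolic}~(2), applied to $q_{Y'}$ for some ample class on
$Y'$, shows that $M=cx$ with $c \in \RR$. Here $c \ge 0$, because $M$ is
effective and $x$ is big. If $c$ were positive, then $x$ would be nef and
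big on $Y'$, in contradiction to $x^{n}=0$. Thus $M=0$, and
$\mu^{*}G_{i}=G$ for all $i$.

If (2) fails, then there is a big effective divisor supported on $F$. Some
multiple $G_{1}$ of it is linearly equivalent to an effective divisor
$G_{2} \ne G_{1}$. This contradicts~(1). \qed

\medskip

We now return to complete varieties. The following standard observation
says that smooth varieties are divisorial in the sense of
Borelli~\cite{Bo}. It is the point at which they differ from general
Moishezon manifolds.

\begin{remark}\label{family}
Let $X$ be a smooth complete variety of positive dimension, and cover it
by non-empty affine open sets $U_{1}, \ldots, U_{s}$. Since $X$ is
separated, $D_{i} := X \setminus U_{i}$ has pure codimension one. The
divisors $D_{i}$ have no common point. Each of them is big, because the
algebra $\mathcal{O}(U_{i})$ is generated by sections of a multiple of
$D_{i}$.
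\end{remark}

\begin{theorem}\label{degreetwo}
Let $X$ be a smooth complete variety of dimension at least three. If
$x \in H^{2}(X)$ satisfies $x N^{1}(X)=0$, then $x=0$.
\end{theorem}

\proof The classes in question form a sub-Hodge structure of $H^{2}(X)$,
defined over $\QQ$. Let $\pi \colon Y \to X$ be a projective model.
Lemma~\ref{holforms}, applied to an ample class on $Y$, shows that this
Hodge structure has no part of type $(2,0)$. So it is contained in
$N^{1}(X)$. Assume that it contains a rational class $x \ne 0$. Then
$x^{2}=0$.

Let $D_{1}, \ldots, D_{s}$ be the pullbacks to $Y$ of the divisors of
Remark~\ref{family}. They are big, they have no common point, and their
classes lie in $\Ann(x)$. By Lemma~\ref{big}, we may assume that $x$ is
big. Let $F$ be the union of the divisors provided by
Lemma~\ref{annihilator}. Then
$$ [D_{i}] \; = \; c_{i}x+[B_{i}] $$
with $c_{i} \in \QQ$ and $\QQ$-divisors $B_{i}$ supported on $F$. If
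$c_{i} \le 0$, then $B_{i}$ is big, which is excluded by
Lemma~\ref{rigid}~(2). So all $c_{i}$ are positive.

Choose a $\QQ$-divisor $B$ supported on $F$ with $B \ge B_{i}/c_{i}$ for
all $i$, and set
$$ G_{i} \; := \; D_{i}/c_{i} + (B-B_{i}/c_{i}). $$
These divisors are effective and have the class $x+[B] \in \Ann(x)$. Their
supports have no common point outside $F$. By Lemma~\ref{rigid}~(1), they
coincide, and thus they are supported on $F$. Then the big divisor $D_{1}$
is supported on $F$, in contradiction to Lemma~\ref{rigid}~(2). \qed

\section{Threefolds and fourfolds}\label{lowdim}

We now combine the results of the previous sections and prove Theorem~1.
In both parts, a failure of the assertion produces a class that is
forbidden by Theorem~\ref{degreetwo}.

\begin{theorem}\label{threefolds}
Let $X$ be a smooth complete threefold. Then, for all $\ell$ in a
non-empty Zariski open subset of $N^{1}(X)$, the maps
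$\ell^{k} \colon H^{3-k}(X) \to H^{3+k}(X)$ are bijective for $k=1,2,3$.
In particular, this holds for the class of some divisor.
\end{theorem}

\proof Each of the three conditions is Zariski open, so that we may treat
them separately. By Poincar\'e duality, injectivity suffices. Let
$\pi \colon Y \to X$ be a projective model.

Let $k=1$. For $\omega \in N^{1}(Y)$, consider on $H := H^{1,1}(X,\RR)$
the form
$$ Q_{\omega}(y,z) \; := \; \int_{Y} yz\,\omega
\; = \; \int_{X} yz\, \pi_{*}\omega. $$
If $Q_{\omega}$ is non-degenerate for some ample $\omega$, then
$\ell=\pi_{*}\omega$ is injective on $H^{2}(X)$ by Lemma~\ref{holforms}.
Assume that it is degenerate for all ample $\omega$. By
Lemma~\ref{hyperbolic}~(1), all these forms are then negative
semidefinite. Fix an ample $\omega_{0}$ and a class $x \ne 0$ in the
radical of $Q_{\omega_{0}}$. The linear function
$\omega \mapsto Q_{\omega}(x,x)$ is non-positive on the ample cone and
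vanishes at the interior point $\omega_{0}$. So it vanishes identically.
By semidefiniteness, $x$ lies in the radical of $Q_{\omega}$ for all ample
$\omega$, and by linearity for all $\omega$. Since $H^{2,2}(X,\RR)$ is
dual to $H$, this means $xN^{1}(X)=0$, contrary to
Theorem~\ref{degreetwo}.

Let $k=3$, and assume that $\ell^{3}=0$ for all $\ell \in N^{1}(X)$. For
$x,y \in N^{1}(X)$ and $w \in N^{1}(Y)$, polarization gives
$\int_{Y} xyw = \int_{X} xy\,\pi_{*}w = 0$. On the projective threefold
$Y$, numerical and homological equivalence agree for real one-cycles.
Hence $xy=0$. As $N^{1}(X) \ne 0$, this again contradicts
Theorem~\ref{degreetwo}.

Let $k=2$. We may assume $b_{1}(X)>0$. Let $a \colon X \to \Alb(X)$ be the
Albanese map, and suppose first that $\dim(a(X)) \ge 2$. Let $\theta$ be
the pullback of an ample class on $\Alb(X)$, and set
$\ell_{0} := \pi_{*}\omega$ with $\omega$ ample. For a holomorphic
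one-form $\alpha \ne 0$, the class $i\alpha\overline{\alpha}\,\theta$ is
represented by a non-zero semipositive form. So Lemma~\ref{negativity}
gives
$$ \int_{X} i\alpha\overline{\alpha}\,\theta\,\ell_{0} \; > \; 0,
\qquad \text{and moreover} \quad
\int_{X} i\alpha\overline{\alpha}\,\theta^{2} \; \ge \; 0. $$
For $\ell := \theta+\varepsilon\ell_{0}$ with $\varepsilon>0$ small, the
hermitian form $\int_{X} i\alpha\overline{\alpha}\,\ell^{2}$ is therefore
positive definite on $H^{1,0}(X)$. Thus $\ell^{2}$ is injective on
$H^{1}(X)$.

If $a(X)$ is a curve, let $f \colon X \to C$ be the Stein factorization of
$a$, and let $S$ be a general fibre. Then $H^{1}(X)=f^{*}H^{1}(C)$, and
the pairing defined by $\ell^{2}$ on this space is $\int_{S}\ell^{2}$
times the intersection form of $C$. The generic fibre of $f$ is a smooth
complete surface, and hence it is projective. The closure in $X$ of an
ample divisor on it has a class $\ell$ with $\int_{S}\ell^{2}>0$. \qed

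\medskip

For fourfolds, we use the Hodge signature formula in the following form.

\begin{lemma}\label{signature}
Let $X$ be a smooth complete fourfold. Then the intersection form on
$H^{2,2}(X,\RR)$ has exactly $h^{2,2}(X)-h^{1,1}(X)+1$ positive
eigenvalues.
\end{lemma}

\proof For projective $X$, this follows from the Hodge--Riemann relations.
So it suffices to see that both numbers change by the same amount under
the blow-up $X' \to X$ of a smooth connected centre $Z$ with
$\dim(Z) \le 2$. The number $h^{1,1}$ grows by one, and
$H^{2,2}(X',\RR)$ is the orthogonal sum of $H^{2,2}(X,\RR)$ and the kernel
$K$ of the direct image. We have to check that the form on $K$ has
$\dim(K)-1$ positive eigenvalues.

If $Z$ is a point, then $K$ is spanned by the square of the exceptional
divisor $E$, and $E^{4}=-1$. If $Z$ is a curve, then $K$ is a
non-degenerate plane containing the isotropic class of a fibre of
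$E \to Z$. If $Z$ is a surface, then $Z$ is projective, and $K$ is
$H^{1,1}(Z,\RR)$ with the negative of its intersection form. In each case,
there is exactly one negative eigenvalue. \qed

\begin{theorem}\label{fourfolds}
Let $X$ be a smooth complete fourfold. Then
$h^{p,q}(X) \le h^{p+1,q+1}(X)$ for $p+q \le 2$, and
$b_{k}(X) \le b_{k+2}(X)$ for $k \le 2$.
\end{theorem}

\proof By Lemma~\ref{holforms} and Hodge symmetry, only
$h^{1,1} \le h^{2,2}$ has to be shown. Assume that it fails. By
Lemma~\ref{signature} and Poincar\'e duality, the intersection form on
$H^{2,2}(X,\RR)$ is then negative definite. Corollary~\ref{lowerbound}
provides a class $x \ne 0$ in $H := H^{1,1}(X,\RR)$ with $xHH=0$. For every
$y \in H$, we obtain $(xy)^{2}=0$, and therefore $xy=0$. This contradicts
Theorem~\ref{degreetwo}. \qed

\section{Torus bundles and small Picard number}\label{torus}

In this section, $X$ is a smooth complete variety of dimension $n \ge 1$
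and Picard number $\rho$. We recover an ample class on a torus bundle over
$X$ and use it to obtain information in all degrees.

Hausen~\cite[Section~2]{Ha} showed that a divisorial variety carries a
principal torus bundle with quasiaffine total space. We need the following
variant of his construction, in which the rank of the torus is controlled.

\begin{lemma}\label{torsor}
There are line bundles $L_{1}, \ldots, L_{\rho-1}$ on $X$ such that the
fibre product $P \to X$ of the associated $\CC^{*}$-bundles is a
quasiprojective variety.
\end{lemma}

\proof Let $D_{1}, \ldots, D_{s}$ be as in Remark~\ref{family}. The degree
with respect to an ample divisor on a projective model is a rational
linear form $\lambda$ on $N^{1}(X)$, which is positive on each $D_{i}$.
Choose the $L_{j}$ such that their classes form a basis of
$\ker(\lambda)$. Passing to positive multiples of the $D_{i}$, we achieve
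that they have the same degree, and then that
$$ \mathcal{O}_{X}(D_{i}) \; \cong \;
\mathcal{O}_{X}(D_{1}) \otimes M_{i} \otimes a^{*}Q_{i}. $$
Here $M_{i}$ is a product of powers of the $L_{j}$, the map $a$ is the
Albanese map, and $Q_{i} \in \Pic^{0}(\Alb(X))$.

Let $\Theta$ be an ample line bundle on $\Alb(X)$. Then
$\Theta^{2} \otimes Q_{i}^{-1}$ is globally generated. Multiply the
canonical section of $\mathcal{O}_{X}(D_{i})$ with the pullbacks of
finitely many generating sections. The non-vanishing loci of these products
are affine and cover $U_{i}$. On $P$, the $M_{i}$ become trivial. So, for
all $i$, the products become sections of the pullback of the single line
bundle $\mathcal{O}_{X}(D_{1}) \otimes a^{*}\Theta^{2}$. Since $P \to X$ is
affine, their non-vanishing loci form an affine cover of $P$. Thus this
pullback is ample. \qed

\begin{theorem}\label{generation}
We have $H^{k}(X)=N^{1}(X)H^{k-2}(X)$ for $k \ge n+\rho$. Equivalently, no
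non-zero class of degree at most $n-\rho$ is annihilated by $N^{1}(X)$.
\end{theorem}

\proof The two statements are Poincar\'e dual to each other. For a smooth
variety $Z$, the space $H^{k}(Z)$ has weights at least $k$. Its part
$\overline{H}^{k}(Z)$ of weight $k$ is the image of the cohomology of any
smooth completion of $Z$; see~\cite[Section~3.2]{De}. If $Z' \to Z$ is the
$\CC^{*}$-bundle of a line bundle $L$, then we have the Gysin sequence of
mixed Hodge structures
$$ H^{k-2}(Z)(-1) \to H^{k}(Z) \to H^{k}(Z') \to H^{k-1}(Z)(-1). $$
The last term has weights at least $k+1$. So $\overline{H}^{*}(Z')$ is the
quotient of $\overline{H}^{*}(Z)$ by the ideal generated by $c_{1}(L)$.
For the variety $P$ of Lemma~\ref{torsor}, induction gives
$$ \overline{H}^{*}(P) \; = \;
H^{*}(X) \, / \, (c_{1}(L_{1}), \ldots, c_{1}(L_{\rho-1})). $$

Choose a smooth projective completion $W$ of $P$ and an ample divisor on
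$W$. Its restriction to $P$ comes from a divisor $D$ on $X$, because
$\Pic(X) \to \Pic(P)$ is surjective. For $k > \dim(W) = n+\rho-1$, the
hard Lefschetz theorem on $W$ implies
$\overline{H}^{k}(P)=[D]\,\overline{H}^{k-2}(P)$. Hence $H^{k}(X)$ lies in
the ideal generated by $[D]$ and the $c_{1}(L_{j})$. \qed

\begin{corollary}\label{smallrho}
If $\rho \le n-4$, then $h^{1,1}(X) \le h^{2,2}(X)$ and
$b_{2}(X) \le b_{4}(X)$.
\end{corollary}

\proof Otherwise, let $x$ be the class of Corollary~\ref{lowerbound}. By
Theorem~\ref{degreetwo}, there is a $y \in N^{1}(X)$ with $xy \ne 0$. This
class has degree four and is annihilated by $N^{1}(X)$, contrary to
Theorem~\ref{generation}. \qed

\begin{corollary}\label{stable}
If $k+2b_{k+2}(X) \le n-\rho$, then multiplication by a general class of
$N^{1}(X)$ is injective on $H^{k}(X)$. In particular,
$b_{k}(X) \le b_{k+2}(X)$.
\end{corollary}

\proof Let $r$ be the rank of $\ell \colon H^{k}(X) \to H^{k+2}(X)$ for
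general $\ell \in N^{1}(X)$, and assume $r<b_{k}(X)$. Cramer's rule
provides a non-zero polynomial map $v \colon N^{1}(X) \to H^{k}(X)$,
homogeneous of degree $r$, with $\ell\, v(\ell)=0$ for all $\ell$.

Fix $\ell$ with $v_{0} := v(\ell) \ne 0$. For $y \in N^{1}(X)$, write
$v(\ell+ty)=v_{0}+v_{1}t+ \ldots +v_{r}t^{r}$. Comparing coefficients, we
find $yv_{j}=-\ell v_{j+1}$ for $j<r$, and $yv_{r}=0$. Thus
$y^{r+1}v_{0}=0$. By polarization, $v_{0}$ is annihilated by every product
of $r+1$ divisor classes. So a non-zero product $v_{0}y_{1} \cdots y_{j}$
with $y_{i} \in N^{1}(X)$ and $j$ maximal is annihilated by $N^{1}(X)$ and
has degree at most $k+2r \le n-\rho$. This contradicts
Theorem~\ref{generation}. \qed

\end{document}
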